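\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ub}{\overline u}
\newcommand{\jx}{\langle x\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{$L^2$-contraction and global asymptotic stability of shock profiles for the Burgers equation with fourth-order viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Burgers equation with a fourth-order viscosity, with or without an additional second-order viscosity.
The equation has no maximum principle, and its shock profiles may oscillate around both endstates.
For all viscosity coefficients and all shock strengths, we prove that the $L^2$ distance from a solution to a suitably shifted profile is non-increasing and tends to zero, however large it is initially.
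For localized perturbations of any size we obtain optimal algebraic decay rates and the convergence of the shift.
The proof is not computer-assisted.

\smallskip\noindent
\textbf{keywords:} Burgers equation, hyperviscosity, oscillatory shock profiles, $L^2$-contraction, large perturbations, decay rates
\end{abstract}

\section{Introduction}

We study the large-time behavior of a real function $u(x,t)$ which solves the Cauchy problem
\begin{equation}\label{eq:main}
\begin{aligned}
 u_t+uu_x&=\varepsilon u_{xx}-\kappa u_{xxxx} &&\text{for }(x,t)\in\R\times(0,\infty),\\
 u(x,0)&=u_0(x) &&\text{for }x\in\R,
\end{aligned}
\end{equation}
with constants $\kappa>0$ and $\varepsilon\ge0$.
The case $\varepsilon=0$,
\begin{equation}\label{eq:hyper}
 u_t+uu_x=-\kappa u_{xxxx},
\end{equation}
is the hyperviscous Burgers equation.
It is the basic model for the dissipation in high-order numerical methods \cite{Tadmor}, and it describes the steep fronts of the Kuramoto--Sivashinsky equation \cite{Mi86,Mi96}.
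Equation \eqref{eq:main} is also the model for weak shocks in driven thin films, where the fourth-order term represents surface tension, see \cite{BMS}.

\medskip
A traveling wave $u=\ub(x-st)$ with endstates $\ub(\pm\infty)=u_\pm$, $u_->u_+$, has the Rankine--Hugoniot speed $s=(u_-+u_+)/2$. Its profile solves
\[
 \tfrac12(\ub-u_-)(\ub-u_+)=\varepsilon\ub'-\kappa\ub''' .
\]
For \eqref{eq:hyper}, Kopell and Howard \cite{KH} constructed the profile, and McCord \cite{McCord} proved that it is unique up to translation.
Toland \cite{Toland} treated $\varepsilon>0$.
We work with the translate for which $\ub-s$ is odd.
If $27\kappa(u_--u_+)^2>16\varepsilon^3$, and hence always for \eqref{eq:hyper}, the profile oscillates infinitely often around both endstates.

\medskip
For $\kappa=0$ the stability of shock profiles under large perturbations is classical.
Il'in and Oleinik \cite{IO} proved it with the maximum principle, and Freist\"uhler and Serre \cite{FS} with the $L^1$-contraction.
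Kang and Vasseur \cite{KV} showed that the viscous Burgers shock is moreover $L^2$-contractive up to a time-dependent shift, using the monotonicity of the profile.
Decay rates for weighted perturbations go back to Kawashima and Matsumura \cite{KM}, see also \cite{Nishikawa}.

Equation \eqref{eq:hyper} has no maximum principle, no $L^1$-contraction and no monotone profile, and the known results are local.
The linear stability of the profile was studied by Michelson \cite{Mi96} with the help of a computer, and Engelberg \cite{Engelberg} gave an analytical proof in an exponentially weighted norm.
Howard and Hu \cite{HH05,HH06} showed for multidimensional fourth-order conservation laws that spectral stability implies stability under small localized perturbations.

For oscillatory profiles, large perturbations have recently been handled in the case of the KdV--Burgers equation, for bounded ranges of the dispersion parameter.
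Barker, Bronski, Hur and Yang \cite{BBHY} reduced the $L^2$-contraction to the condition that a Schr\"odinger operator has only one bound state, and verified it by rigorous computation.
Stanislavova and Stefanov \cite{SS} derived decay rates under this condition.
Analytical proofs of the contraction were given by Chen, Eun, Kang and Shen \cite{CEKS} and by Chen, Eun and Shen \cite{CES}.
In these works the dissipation that controls the profile is the second-order viscosity, so they do not apply to \eqref{eq:hyper}.
To our knowledge, it has remained open whether the profile of \eqref{eq:hyper} attracts large perturbations.

\medskip
We answer this question for the whole family \eqref{eq:main}.
Given a solution $u$, we define the shift $X$ and the perturbation $v$ by
\begin{equation}\label{eq:shift}
 v(x,t)=u(x+X(t),t)-\ub(x),\qquad
 \dot X=s-\frac1{u_--u_+}\int_\R\ub'v\,dx,\qquad X(0)=0 .
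\end{equation}
Shifts of this kind are used in \cite{Goodman,KV,BBHY}.

\begin{theorem}\label{thm:AS}
Let $\kappa>0$, $\varepsilon\ge0$ and $u_->u_+$.
For every $u_0$ with $v_0:=u_0-\ub\in L^2(\R)$, problem \eqref{eq:main} has a unique global solution with $u-\ub\in C([0,\infty);L^2)$.
It satisfies
\[
 \frac{d}{dt}\|v\|_{L^2}^2+c_0\Big(\|v_{xx}\|_{L^2}^2+\int_\R\jx^{-5}v^2\,dx\Big)\le0\qquad\text{for }t>0,
\]
where $c_0>0$ does not depend on $u_0$. Moreover, $\|v(t)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{theorem}

Our second result bounds the perturbation at time $t$ by the part of $v_0$ which the characteristics have not yet carried into the shock.

\begin{theorem}\label{thm:CR}
In the setting of Theorem~\ref{thm:AS}, let $0<\sigma<(u_--u_+)/2$.
There are constants $\delta,C>0$, independent of $u_0$, such that for all $t,R\ge0$
\begin{equation}\label{eq:tail}
 \int_{|x|\ge R}v(x,t)^2\,dx\le Ce^{C\|v_0\|_{L^2}^8}\int_\R\min\big\{1,e^{\delta(|x|-R-\sigma t)}\big\}\,v_0(x)^2\,dx .
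\end{equation}
Furthermore the following hold, with constants $K$ that depend on $u_0$ only through $\|v_0\|_{L^2}$.
\begin{enumerate}
\item[(i)] For every $v_0\in L^2$ and every $k\ge0$, $\|v(t)\|_{H^k}\to0$ as $t\to\infty$.
\item[(ii)] If $E_\beta:=\|\jx^\beta v_0\|_{L^2}<\infty$ for some $\beta>0$, then
\[
 \|v(t)\|_{L^2}\le KE_\beta(1+t)^{-\beta},
\]
and the exponent $\beta$ cannot be improved. If $\beta>1/2$, then also
\[
 \|v(t)\|_{L^1}+\Big|X(t)-st-\frac1{u_--u_+}\int_\R v_0\,dx\Big|\le KE_\beta(1+t)^{1/2-\beta}.
\]
\item[(iii)] If $0<\mu\le\delta/2$, then $\|v(t)\|_{L^2}\le Ke^{-\mu\sigma t}\|e^{\mu|x|}v_0\|_{L^2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The bound $\|v(t)\|_{L^2}\le\|v_0\|_{L^2}$ is uniform in the viscosities.
Let $S$ be the step function equal to $u_\pm$ for $\pm x>0$.
For \eqref{eq:hyper}, the triangle inequality and the scaling of the profile give
\[
 \sup_{t\ge0}\|u(\cdot+X(t),t)-S\|_{L^2}\le\|u_0-S\|_{L^2}+C(u_--u_+)^{5/6}\kappa^{1/6}
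\]
with an absolute constant $C$. No bound on $\|u\|_{L^\infty}$ is assumed.
\end{remark}

\begin{remark}
Our proof uses that the flux is quadratic and that the viscosity has order four.
We make no claim for other fluxes or for higher orders.
\end{remark}

The main step is a fourth-order Hardy inequality with the sign-changing weight $\ub'$ (Proposition~\ref{prop:hardy}).
It rests on the following observation.
If the potential in the energy identity is \emph{doubled}, then $\ub-s$ is an exact zero-energy solution, and it has one sign on each half-line in spite of the oscillations.
Jacobi's classical ground state substitution therefore lowers the order of the problem from four to two.
As in \cite{CES}, we then split the profile at its extreme value and estimate the oscillatory tail in one step.
Here this is done by exact moment identities, so that the only quantitative input is a bound on the extreme values of the profile.

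The paper is arranged as follows.
Section~\ref{sec:ref} normalizes the problem, states the properties of the profile and gives the well-posedness.
Section~\ref{sec:AS} contains the Hardy inequality and the proof of Theorem~\ref{thm:AS}.
Theorem~\ref{thm:CR} is derived in Section~\ref{sec:CR} from an energy estimate with a moving weight.
The properties of the profile are proved in Appendix~\ref{app}.

\bigskip\noindent
\textbf{Notation.}
We write $\jx=(1+x^2)^{1/2}$ and $H^\infty=\bigcap_kH^k$.
The norm of $L^2$ over the domain under consideration is $\|\cdot\|$.
The letters $c$ and $C$ stand for positive constants which may depend on the parameters of the problem, but not on the initial datum unless we say so.
Decimal numbers in inequalities are exact bounds.

\section{Reformulation of the problem}\label{sec:ref}

Put $A=(u_--u_+)/2$, and let $\ell$ be the positive root of $A^2\ell^6=\kappa^2+\varepsilon\kappa\ell^2$.
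We substitute $u=s+A\tilde u((x-st)/\ell,\kappa t/\ell^4)$ and drop the tilde.
With $\gamma=A\ell^3/\kappa$ and $\nu=\varepsilon\ell^2/\kappa$ we obtain
\begin{equation}\label{eq:norm}
 u_t+\gamma uu_x=\nu u_{xx}-u_{xxxx},\qquad\nu\ge0,\quad\gamma=\sqrt{1+\nu},\quad u_\pm=\mp1 .
\end{equation}
The wave is now stationary. We write it as $\ub=-Y$ and set $Z=Y-1$. Then
\begin{equation}\label{eq:Y}
 Y'''-\nu Y'=\tfrac\gamma2(Y^2-1)=F'(Z),\qquad F(Z):=\gamma\big(\tfrac12Z^2+\tfrac16Z^3\big).
\end{equation}
The next three lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:exist}
Equation \eqref{eq:Y} has an odd solution with $Y'(0)>0$ and $Y>0$ on $(0,\infty)$, such that $Z$ and all its derivatives decay exponentially as $x\to\infty$.
\end{lemma}

Let $x_0\in(0,\infty]$ be the first positive zero of $Y'$.
If $x_0<\infty$, we put
\[
 M=Z(x_0),\qquad Y_0=1+M,\qquad b=-Z''(x_0).
\]

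\begin{lemma}\label{lem:shape}
The profile $Y$ is concave on $(0,x_0)$. If $\nu=0$, then $x_0<\infty$. Whenever $x_0<\infty$, the following hold.
\begin{enumerate}
\item[(P1)] $0<M\le0.26$, and $-0.082\le Z\le M$ on $[x_0,\infty)$.
\item[(P2)] $M\le b\le M+M^2/2$.
\item[(P3)] If $x_c\in(0,x_0)$ is the point where $Y=1$, then $Y'(x_c)>3M/2$, and $-Y''\ge M$ on $[x_c,x_0]$.
\end{enumerate}
\end{lemma}

On the tail $(x_0,\infty)$ we use the variable $y=x-x_0$ and the moments
\[
 I_j=\int_{x_0}^\infty y^jZ^2\,dx,\qquad J_j=\int_{x_0}^\infty y^jZ'^2\,dx,\qquad D_j=\int_{x_0}^\infty y^j(Z''^2+\nu Z'^2)\,dx .
\]

\begin{lemma}\label{lem:mom}
Let $x_0<\infty$. Then $(Y'/Y)^2\le1/20$ on $[x_0,\infty)$. If in addition $\nu\le1/2$, then
\begin{gather*}
 \frac{2Mb}{\gamma(2+M)}\le I_0\le1.18M^2,\qquad\gamma I_1\le1.21M^2,\qquad\gamma I_2\le1.9M^2,\\
 6J_0+D_2\le6M^2,\qquad6J_1+\tfrac13D_3\le7.14M^2 .
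\end{gather*}
\end{lemma}

The unshifted perturbation $U=u+Y$ solves
\begin{equation}\label{eq:U}
 U_t+\gamma\big(\tfrac12U^2-YU\big)_x=\nu U_{xx}-U_{xxxx},\qquad U(0)=v_0 .
\end{equation}

\begin{proposition}\label{prop:wp}
For $v_0\in L^2$, problem \eqref{eq:U} has a unique mild solution $U\in C([0,\infty);L^2)$, and $U\in C^\infty((0,\infty);H^k)$ for all $k$.
For each $\rho>0$ there is $T=T(\rho)>0$ such that $\|v_0\|\le\rho$ implies $\|U(T)\|_{H^k}\le C(k,\rho)\|v_0\|$.
\end{proposition}

\begin{proof}
By Plancherel's theorem, the semigroup $S_t$ generated by $\nu\partial_x^2-\partial_x^4$ satisfies
\[
 \|\partial_x^jS_th\|\le Ct^{-j/4}\|h\|,\qquad\|\partial_x^jS_th\|\le Ct^{-j/4-1/8}\|h\|_{L^1}.
\]
In Duhamel's formula we apply the first bound to $YU$ and the second to $U^2$.
With $j=1$ we get a contraction on the ball of radius $2\|v_0\|$ in $C([0,T];L^2)$, for some $T=T(\rho)$.
For $j=2$ both singularities are still integrable, and $\|U^2\|_{W^{k,1}}\le C\|U\|_{H^k}^2$.
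Hence a bound in $H^k$ on $[t_1,T]$ gives a bound in $H^{k+1}$ on $[t_2,T]$ for $t_2>t_1$.
The regularity and the last claim follow by induction.
Finally, $\frac d{dt}\|U\|^2\le\gamma\|Y'\|_{L^\infty}\|U\|^2$, so the solution is global.
\end{proof}

The right-hand side of the equation for $X$ in \eqref{eq:shift} is continuous, and it is bounded and Lipschitz in $X$ on bounded time intervals.
Thus $X\in C^1([0,\infty))$ is well defined. In the normalized variables,
\begin{equation}\label{eq:v}
 v_t-\dot X(v_x-Y')-\gamma(Yv)_x+\gamma vv_x=\nu v_{xx}-v_{xxxx},\qquad
 \dot X=\tfrac\gamma2\lambda(v),\quad\lambda(v):=\int_\R Y'v\,dx .
\end{equation}

\section{Contraction and asymptotic stability of the profile}\label{sec:AS}

This section is devoted to the following statement. Together with Proposition~\ref{prop:wp}, it gives Theorem~\ref{thm:AS}.

\begin{theorem}\label{thm:ASv}
There is $c_0=c_0(\nu)\in(0,2]$ such that the solution of \eqref{eq:v} with any datum $v_0\in L^2$ satisfies
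\begin{equation}\label{eq:contr}
 \frac d{dt}\|v\|^2+c_0\Big(\|v_{xx}\|^2+\int_\R\jx^{-5}v^2\,dx\Big)\le0\qquad\text{for }t>0 .
\end{equation}
Moreover $\|v(t)\|_{L^\infty}\to0$. If $\|v_0\|\le\rho$ and $T=T(\rho)$, then
\begin{equation}\label{eq:smooth}
 \|v(t+T)\|_{H^k}\le C(k,\rho)\|v(t)\|\qquad\text{for }t\ge0 .
\end{equation}
\end{theorem}

The proof relies on an inequality on the half-line.

\begin{proposition}\label{prop:hardy}
There is $c>0$ such that every $w\in\R+H^\infty(0,\infty)$ with $w(0)=0$ satisfies
\[
 \int_0^\infty\big(w''^2+\nu w'^2-\tfrac\gamma2Y'w^2\big)\,dx\ge c\Big(\int_0^\infty w''^2\,dx+w'(0)^2\Big).
\]
\end{proposition}

We prepare three lemmas. Differentiating \eqref{eq:Y} gives
\begin{equation}\label{eq:zero}
 Y''''-\nu Y''-\gamma Y'Y=0 ,
\end{equation}
so $Y$ is a positive zero-energy solution for the doubled potential $\gamma Y'$.
For $w$ as in Proposition~\ref{prop:hardy} we set
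\[
 g=\frac wY,\qquad r=\frac{Y'}Y,\qquad p=Yg'=w'-rw,\qquad V=2r^2-3\frac{Y''}Y=-3r'-r^2 .
\]
The function $g$ is smooth up to $x=0$, and $p=O(x)$ there.

\begin{lemma}\label{lem:fact}
On $(0,\infty)$ we have
\begin{equation}\label{eq:fact}
 w''^2+\nu w'^2-\gamma Y'w^2=p'^2+(V+\nu)p^2+B',
\end{equation}
where $B=rp^2+2Y''gp+(Y'Y''-YY'''+\nu YY')g^2$ tends to zero at $0$ and at $\infty$.
\end{lemma}

\begin{proof}
We have $w'=p+Y'g$ and $w''=(p'+rp)+Y''g$, where $p'+rp=(Y^2g')'/Y$. Direct differentiation gives
\begin{align*}
 (p'+rp)^2&=p'^2+(2r^2-Y''/Y)p^2+(rp^2)',\\
 2Y''g(p'+rp)&=-2(Y''/Y)p^2+(YY''''-Y''^2)g^2+\big(2Y''gp+(Y'Y''-YY''')g^2\big)',\\
 w'^2&=p^2-YY''g^2+(YY'g^2)' .
\end{align*}
In $w''^2+\nu w'^2$ the undifferentiated terms in $g^2$ add up to $Y(Y''''-\nu Y'')g^2$, which equals $\gamma Y'w^2$ by \eqref{eq:zero}.
The limits of $B$ follow from $Y(0)=Y''(0)=0$ and Lemma~\ref{lem:exist}.
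\end{proof}

If $x_0<\infty$, we write $w_1=w'(x_0)$. Note that $w_1=p(x_0)$, because $r(x_0)=0$.

\begin{lemma}\label{lem:core}
If $x_0<\infty$, then $\int_0^{x_0}(p'^2+Vp^2)\,dx\ge3Mw_1^2$.
\end{lemma}

\begin{proof}
Let $m=\max\{2r,3M\}$. We claim that $m'+m^2\le V$ almost everywhere on $(0,x_0)$.
Where $m=2r$, we have $m'+m^2=2r^2+2Y''/Y\le V$ by concavity.
The function $r$ is decreasing and $2r(x_c)>3M$ by (P3), so $m=3M$ can hold only on $[x_c,x_0]$.
There $V\ge3M/(1+M)\ge9M^2$, by (P3) and since $3M(1+M)\le0.9828$.
This proves the claim. Consequently
\[
 p'^2+Vp^2\ge(p'-mp)^2+(mp^2)' .
\]
We integrate and use that $mp^2\to0$ at $x=0$.
\end{proof}

On the tail, $V$ may take negative values.
Doubling the potential has left us a second copy of the dissipation, and we use it here.
Let
\[
 d(w,\tilde w)=\int_{x_0}^\infty(w''\tilde w''+\nu w'\tilde w')\,dx,\qquad
 \mathcal B(w)=\int_{x_0}^\infty\big(p'^2+(V+\nu)p^2\big)\,dx .
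\]

\begin{lemma}\label{lem:tail}
If $x_0<\infty$ and $\nu\le1/2$, then
\[
 d(w,w)+\mathcal B(w)+3Mw_1^2\ge c\Big(\int_{x_0}^\infty w''^2\,dx+w_1^2\Big).
\]
\end{lemma}

\begin{proof}
All integrals and norms are taken over the tail.

\emph{Step 1: a formula for $\mathcal B$.}
Let $w_0=w(x_0)$. By \eqref{eq:fact},
\[
 \mathcal B(w)=d(w,w)-\gamma\int Z'w^2+B(x_0),\qquad B(x_0)=-\frac{2b}{Y_0}w_0w_1-\frac{\gamma(M+M^2/2)}{Y_0}w_0^2 .
\]
We have $-\gamma\int Z'w^2=\gamma Mw_0^2+2\gamma\int Zww'$, and $2\gamma Z=2Z'''-2\nu Z'-\gamma Z^2$ by \eqref{eq:Y}.
Two integrations by parts give $\int Z'''ww'=bw_0w_1+\int(2Z'w'-Z''w)w''$. Hence
\begin{equation}\label{eq:B}
\begin{split}
 \mathcal B(w)={}&d(w,w)+2\int(2Z'w'-Z''w)w''-2\nu\int Z'ww'-\gamma\int Z^2ww'\\
 &+\frac{2bM}{Y_0}w_0w_1+\frac{\gamma M^2}{2Y_0}w_0^2 .
\end{split}
\end{equation}

\emph{Step 2: decomposition.}
On the tail we write
\[
 w=\alpha Y+\theta+\varphi,\qquad\alpha,\theta\in\R,\qquad d(\varphi,Y)=0,\qquad\varphi(x_0)=0 ,
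\]
and we put $f=\varphi''$. Then $\varphi'(x_0)=w_1$ and $d(w,w)=\alpha^2D_0+d(\varphi,\varphi)$.
Subtracting $\alpha Y$ does not change $p$, so $\mathcal B(w)=\mathcal B(\theta+\varphi)$.
We insert $\theta+\varphi$ in \eqref{eq:B}. The first two integrals contribute the term $-2\theta\,d(\varphi,Y)$, which vanishes. Therefore
\begin{equation}\label{eq:split}
 d(w,w)+\mathcal B(w)=\alpha^2D_0+2\|f\|^2+T_1+T_2+T_3+T_4,
\end{equation}
where
\begin{gather*}
 T_1=2\int(2Z'\varphi'-Z''\varphi)f,\qquad T_2=2\nu\int(\varphi'^2-Z'\varphi\varphi'),\qquad T_3=-\gamma\int Z^2\varphi\varphi',\\
 T_4=\frac{\gamma M^2}{2Y_0}\theta^2+2\theta\Lambda,\qquad\Lambda=\frac{bM}{Y_0}w_1-\frac\gamma2\int Z^2\varphi' .
\end{gather*}
We regard all functions as functions of $y$. Then $\varphi=w_1y+\int_0^y(y-z)f(z)\,dz$, so that
\begin{equation}\label{eq:phi}
 |\varphi'-w_1|\le y^{1/2}\|f\|,\qquad|\varphi-w_1y|\le3^{-1/2}y^{3/2}\|f\| .
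\end{equation}

\emph{Step 3: the terms $T_1$ and $T_2$.}
With $G=2Z'-yZ''$ and $k(y,z)=2Z'(y)-(y-z)Z''(y)$,
\[
 T_1=2w_1\int Gf+2\iint_{0<z<y}k(y,z)f(y)f(z)\,dz\,dy .
\]
Expanding the squares and integrating the mixed terms by parts, we find
\[
 \|G\|^2=6J_0+D_2-\nu J_2,\qquad\|k\|^2:=\iint_{0<z<y}k^2=6J_1+\tfrac13(D_3-\nu J_3).
\]
Since $\iint_{z<y}f(y)^2f(z)^2=\frac12\|f\|^4$, the Cauchy--Schwarz and Young inequalities give
\[
 |T_1|\le2\|G\||w_1|\|f\|+\sqrt2\,\|k\|\|f\|^2\le\tfrac43\|G\|^2w_1^2+\big(\tfrac34+\tfrac12+\|k\|^2\big)\|f\|^2 .
\]
By \eqref{eq:phi}, $T_2\ge-\frac\nu2\int Z'^2\varphi^2\ge-\nu J_2w_1^2-\frac\nu3J_3\|f\|^2$.
Lemma~\ref{lem:mom} now yields
\begin{equation}\label{eq:T12}
 T_1+T_2\ge-8M^2w_1^2-\big(\tfrac54+7.14M^2\big)\|f\|^2 .
\end{equation}

\emph{Step 4: the terms $T_3$ and $T_4$.}
By \eqref{eq:phi} and Lemma~\ref{lem:mom},
\begin{equation}\label{eq:T3}
\begin{split}
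 |T_3|&\le\gamma I_1w_1^2+(1+3^{-1/2})\gamma\sqrt{I_1I_2}\,|w_1|\|f\|+3^{-1/2}\gamma I_2\|f\|^2\\
 &\le M^2\big(1.21w_1^2+2.4|w_1|\|f\|+1.1\|f\|^2\big).
\end{split}
\end{equation}
The two bounds on $I_0$, together with (P1), (P2) and $\gamma\le1.225$, give
\[
 0\le M^2\Big(\frac1{1.26}-0.59\gamma\Big)\le\frac{bM}{Y_0}-\frac\gamma2I_0\le\frac{bM}{Y_0(2+M)}\le\frac{M^2}{2Y_0}.
\]
Hence $|\Lambda|\le\frac{M^2}{2Y_0}|w_1|+\frac\gamma2\sqrt{I_0I_1}\,\|f\|$ by \eqref{eq:phi}. Minimizing $T_4$ over $\theta$, we get
\begin{equation}\label{eq:T4}
\begin{split}
 -T_4\le\frac{2Y_0\Lambda^2}{\gamma M^2}
 &\le\frac{M^2}{2\gamma Y_0}w_1^2+\sqrt{I_0I_1}\,|w_1|\|f\|+\frac{\gamma Y_0I_0I_1}{2M^2}\|f\|^2\\
 &\le M^2\big(0.5w_1^2+1.2|w_1|\|f\|+0.9\|f\|^2\big).
\end{split}
\end{equation}

\emph{Step 5: conclusion.}
We insert \eqref{eq:T12}--\eqref{eq:T4} in \eqref{eq:split} and use $M\le0.26$:
\begin{align*}
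 d(w,w)+\mathcal B(w)+3Mw_1^2-\alpha^2D_0
 &\ge\big(\tfrac34-9.14M^2\big)\|f\|^2-3.6M^2|w_1|\|f\|+(3M-9.71M^2)w_1^2\\
 &\ge0.13\|f\|^2-0.94\,M|w_1|\|f\|+1.8\,M^2w_1^2 .
\end{align*}
The last form is positive definite, since $0.94^2=0.8836<0.936=4\cdot0.13\cdot1.8$.
As $\|w''\|^2\le2\|f\|^2+2\alpha^2D_0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hardy}]
By Lemma~\ref{lem:fact}, twice the left-hand side equals
\begin{equation}\label{eq:twice}
 \int_0^\infty(w''^2+\nu w'^2)\,dx+\int_0^\infty\big(p'^2+(V+\nu)p^2\big)\,dx .
\end{equation}
Let $x_0<\infty$ and $\nu\le1/2$. By Lemmas~\ref{lem:core} and~\ref{lem:tail}, \eqref{eq:twice} is at least $c(\int_0^\infty w''^2+w_1^2)$.
This suffices, because $w'(0)^2\le2w_1^2+2x_0\int_0^{x_0}w''^2$.

In the remaining cases $\nu>0$ by Lemma~\ref{lem:shape}.
Then the first integral in \eqref{eq:twice} controls $w'(0)^2$, and it is enough to show that the second one is non-negative.
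On $(0,x_0)$ we have $V\ge0$ by concavity, which settles the case $x_0=\infty$.
If $x_0<\infty$ and $\nu>1/2$, then $V=-3r'-r^2$, $r(x_0)=0$ and Lemma~\ref{lem:mom} give
\[
 \mathcal B(w)=\int_{x_0}^\infty\big((p'+3rp)^2+(\nu-10r^2)p^2\big)\,dx\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ASv}]
We test \eqref{eq:v} with $v$. The cubic term drops out, and
\[
 \frac12\frac d{dt}\|v\|^2+Q(v)+\frac\gamma2\lambda(v)^2=0,\qquad Q(v):=\int_\R\big(v_{xx}^2+\nu v_x^2-\tfrac\gamma2Y'v^2\big)\,dx .
\]
Fix $t>0$, and put $h=v(0,t)$ and $w=v-h$. Since $\int_\R Y'=2$, we have
\[
 \lambda(v)=\lambda(w)+2h,\qquad Q(v)=Q(w)-\gamma h\lambda(w)-\gamma h^2=Q(w)+\tfrac\gamma4\big(\lambda(w)^2-\lambda(v)^2\big).
\]
Hence
\[
 Q(v)+\tfrac\gamma2\lambda(v)^2=Q(w)+\tfrac\gamma4\big(\lambda(w)^2+\lambda(v)^2\big)\ge Q(w)+\tfrac\gamma2h^2 .
\]
As $Y'$ is even, Proposition~\ref{prop:hardy} applies on both half-lines and gives $Q(w)\ge c(\|v_{xx}\|^2+v_x(0,t)^2)$.
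By Taylor's formula, $v^2\le C\jx^3(h^2+v_x(0,t)^2+\|v_{xx}\|^2)$. This proves \eqref{eq:contr}.

Let $U$ solve \eqref{eq:U} with datum $v(t)$, and let $\zeta=X(t+T)-X(t)$. Then
\[
 v(t+T)=U(\cdot+\zeta,T)+Y-Y(\cdot+\zeta),
\]
and $|\zeta|\le CT\|v(t)\|$ by \eqref{eq:contr}. So \eqref{eq:smooth} follows from Proposition~\ref{prop:wp}.
By \eqref{eq:smooth} and \eqref{eq:v}, the integrable function $\|v_{xx}(t)\|^2$ has a bounded derivative for $t\ge T$, and therefore tends to zero.
The inequality
\begin{equation}\label{eq:GN}
 \|v\|_{L^\infty}^8\le C\|v\|^6\|v_{xx}\|^2
\end{equation}
completes the proof.
\end{proof}

\section{Rate of convergence toward the profile}\label{sec:CR}

Far from the shock, the transport term moves the perturbation inward.
The weighted energy method of \cite{KM} turns this into decay.
We use a bounded weight which travels toward the shock, in the manner of the monotonicity formulas of Martel and Merle \cite{MM}.
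If the weight varies slowly, the errors it creates near the shock are absorbed by \eqref{eq:contr}.
Let $\omega(z)=(1+e^{-z})^{-1}$.

\begin{theorem}\label{thm:CRv}
Let $0<\sigma<\gamma$. There are $\delta\in(0,1]$ and $C>0$ such that, for all $L\in\R$ and $v_0\in L^2$, the weight $a(x,t)=\omega(\delta(\jx+\sigma t-L))$ satisfies
\[
 \int_\R a(x,t)v(x,t)^2\,dx\le e^{C\|v_0\|^8}\int_\R a(x,0)v_0(x)^2\,dx\qquad\text{for }t\ge0 .
\]
\end{theorem}

\begin{proof}
In this proof the constants do not depend on $\delta$ or $L$.
Put $a_0(t)=a(0,t)$, $\tilde a=a-a_0\ge0$ and $a_1=\delta\omega'(\delta(\jx+\sigma t-L))$.
Then $a_t=\sigma a_1$ and $a_x=a_1x/\jx$.
From $0<\omega'\le\omega$ and $|\omega^{(j)}|\le C\omega'$ for $2\le j\le4$, we obtain
\begin{equation}\label{eq:a}
 a_1\le\delta a\le\delta e^{\delta|x|}a_0,\qquad\tilde a\le\delta|x|e^{\delta|x|}a_0,\qquad|a_{xx}|+|a_{xxxx}|\le C(\delta+\jx^{-1})a_1 .
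\end{equation}
We write
\[
 \frac d{dt}\int av^2=\sigma\int a_1v^2+a_0\frac d{dt}\|v\|^2+2\int\tilde avv_t .
\]
By \eqref{eq:v} and integration by parts,
\begin{align*}
 2\int\tilde avv_t={}&-2\int\tilde a(v_{xx}^2+\nu v_x^2)-4\int a_{xx}vv_{xx}+\int(a_{xxxx}+\nu a_{xx})v^2\\
 &+\int a_x\big(-\gamma Y-\dot X+\tfrac{2\gamma}3v\big)v^2+\int\tilde aY'(\gamma v^2-2\dot Xv).
\end{align*}
We add $a_0$ times \eqref{eq:contr}. Since $c_0\le2$, the terms in $v_{xx}^2$ sum to at most $-c_0\int av_{xx}^2$.
This absorbs $-4\int a_{xx}vv_{xx}$ at the cost of $C\int a^{-1}a_{xx}^2v^2\le C\delta\int a_1v^2$.
With $N=\int\jx^{-5}v^2$ and $|\dot X|\le C\|v\|_{L^\infty}$, we arrive at
\begin{align*}
 \frac d{dt}\int av^2+c_0a_0N\le{}&\int a_1\Big(\sigma-\gamma\frac{xY}{\jx}+\frac C{\jx}+C\delta+C\|v\|_{L^\infty}\Big)v^2\\
 &+\int\tilde a|Y'|\big(\gamma v^2+2|\dot X||v|\big).
\end{align*}
Let $\eta=(\gamma-\sigma)/3$. As $xY/\jx\to1$ for $|x|\to\infty$, there is $R_0$ such that, for small $\delta$, the bracket in the first integral is at most $C\|v\|_{L^\infty}-\eta+C\mathbf 1_{\{|x|\le R_0\}}$.
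We use \eqref{eq:a}, the exponential decay of $Y'$ and $\dot X^2\le CN$.
For small $\delta$, the contribution of the indicator function and the second integral are then at most $C\delta a_0N$.
We fix $\delta$ so small that $C\delta\le c_0$. Then
\[
 \frac d{dt}\int av^2\le\max\{C\|v\|_{L^\infty}-\eta,0\}\int a_1v^2\le C\|v\|_{L^\infty}^8\int av^2 .
\]
By \eqref{eq:GN} and \eqref{eq:contr}, $\int_0^\infty\|v\|_{L^\infty}^8\,dt\le C\|v_0\|^8$. Gronwall's lemma gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CR}]
We work in the normalized variables, where the speed $(u_--u_+)/2$ becomes $\gamma$.
Given $t$ and $R$, we take $L=R+\sigma t$ in Theorem~\ref{thm:CRv}.
Then $a(x,t)\ge1/2$ for $|x|\ge R$, and $a(x,0)\le e^\delta\min\{1,e^{\delta(|x|-L)}\}$. This proves \eqref{eq:tail}.

With $R=0$, dominated convergence gives $\|v(t)\|\to0$, and (i) follows from \eqref{eq:smooth}.
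Statement (iii) follows from $\min\{1,e^{\delta z}\}\le e^{2\mu z}$.

For (ii) we use $\min\{1,e^{\delta(|x|-L)}\}\le C(1+L)^{-2\beta}\jx^{2\beta}$ for $L\ge0$. It gives
\[
 \|v(t)\|_{L^2(|x|\ge R)}\le KE_\beta(1+R+t)^{-\beta}.
\]
Let $\beta>1/2$. We apply the Cauchy--Schwarz inequality on $|x|\le1+t$ and on the dyadic shells outside this interval, and obtain the bound on $\|v(t)\|_{L^1}$.
Next we test \eqref{eq:v} with a cutoff function $\chi(x/R)$ and let $R\to\infty$.
The terms containing derivatives of $\chi$ are $O(R^{-1/2})$, so $\int v(t)=\int v_0-2X(t)$.
This gives the bound on the shift.

It remains to prove that $\beta$ is optimal. Let $\beta'>\beta$ and $v_0=\jx^{-\beta'-1/2}$, so that $E_\beta<\infty$. The constants may now depend on $\beta'$.
By \eqref{eq:tail}, $\int_{x\ge R}v^2\le CR^{-2\beta'}$ for all times and all $R\ge1$.
Fix a non-zero function $0\le\chi\in C_c^\infty(1,2)$ and put $q(t)=\int\chi(x/R)v\,dx$.
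Then $q(0)\ge cR^{1/2-\beta'}$. Since $\dot X$ is bounded, \eqref{eq:v} gives
\[
 |q'|\le CR^{-1}\int_R^{2R}(|v|+v^2)\,dx+Ce^{-cR}\le CR^{-1/2-\beta'}.
\]
For $t\ge1$ we take $R$ to be a large fixed multiple of $t$.
Then $q(t)\ge q(0)/2$, and hence $\|v(t)\|\ge cR^{-1/2}q(t)\ge ct^{-\beta'}$.
\end{proof}

\appendix
\section{Properties of the profile}\label{app}

Every solution of \eqref{eq:Y} satisfies the identities
\begin{align}
 \big(F(Z)-Z'Z''\big)'&=-(Z''^2+\nu Z'^2),\label{id1}\\
 \big(\tfrac12Z'^2+\tfrac\nu2Z^2-ZZ''\big)'&=-ZF'(Z),\label{id2}\\
 \big(\tfrac12Z''^2-\tfrac\nu2Z'^2-F'(Z)Z'\big)'&=-\gamma YZ'^2.\label{id3}
\end{align}
A non-constant solution is analytic and not affine. By \eqref{id1}, $F(Z)-Z'Z''$ is therefore strictly decreasing.
In particular, $F(Z)$ decreases strictly along the critical points of $Z$.
The normalization $\gamma^2=1+\nu$ was chosen so that \eqref{eq:Y} factorizes:
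\begin{equation}\label{eq:factor}
 (\partial_x-\gamma)(\partial_x^2+\gamma\partial_x+1)Z=\tfrac\gamma2Z^2 .
\end{equation}

The existence of the profile is known \cite{KH,Toland}. We include a shooting argument, since we need the sign of $Y$.

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
For $\psi>0$, we solve \eqref{eq:Y} for $x\ge0$ with $(Y,Y',Y'')(0)=(0,\psi,0)$.
Let $\mathcal S_-$ be the set of $\psi$ for which $Y$ takes a negative value.
Let $\mathcal S_+$ be the set of $\psi$ for which $Y$ stays positive up to a point where $Y>1$, $Y'>0$ and $Y''>0$.
Both sets are open. They are disjoint, because these three inequalities persist.
Small $\psi$ belong to $\mathcal S_-$, since $Y\sim-\gamma x^3/12$ for $\psi=0$.
Large $\psi$ belong to $\mathcal S_+$: indeed $Y(z/\psi)\to z$ in $C^1([0,2])$ as $\psi\to\infty$, and so
\[
 Y''(2/\psi)=\nu Y(2/\psi)+\frac\gamma{2\psi}\int_0^2\big(Y(z/\psi)^2-1\big)\,dz>0 .
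\]

We choose $\psi$ in neither set, so that $Y\ge0$.
At each critical point $F(Z)<F(-1)$, which means $0<Y<\sqrt3$. Thus $Y>0$ for $x>0$.
If $Y$ exceeded $\sqrt3$, it would increase from then on, with $Y'''\ge\gamma$ and, as $\psi\notin\mathcal S_+$, with $Y''\le0$.
Concavity would exclude blow-up, and the two inequalities would contradict each other.
So $Y$ is global and bounded. Its derivatives are bounded by \eqref{eq:Y} and interpolation.
Now \eqref{id1} gives $Y''\in L^2$, hence $Y''\to0$. By interpolation $Y',Y'''\to0$, and so $Y\to1$.
This equilibrium is hyperbolic by \eqref{eq:factor}, so the convergence is exponential.
The odd extension of $Y$ solves \eqref{eq:Y} on $\R$.
\end{proof}

Integrating \eqref{eq:factor} from $+\infty$, we see that $Z$ is a damped oscillator with a forcing of one sign:
\begin{equation}\label{eq:osc}
 Z''+\gamma Z'+Z=-n,\qquad n(x):=\frac\gamma2\int_0^\infty e^{-\gamma\tau}Z(x+\tau)^2\,d\tau\ge0 .
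\end{equation}
We compare it with the solution of $\xi_*''+\xi_*'+\xi_*=0$, $\xi_*(0)=-z$, $\xi_*'(0)=\psi$, where $z,\psi\ge0$.
The first maximum of $\xi_*$ is
\[
 \Phi(z,\psi)=(\psi^2-z\psi+z^2)^{1/2}e^{-\vartheta/\sqrt3},\qquad\cot\vartheta=\frac{\psi-2z}{\sqrt3\,\psi},\quad\vartheta\in[\pi/3,\pi].
\]
The function $\Phi$ is homogeneous of degree one, and
\begin{equation}\label{eq:Phi}
\begin{gathered}
 \Phi(0,1)=e^{-\pi/\sqrt{27}}<0.55,\qquad\Phi(1,0)=e^{-\pi/\sqrt3}<0.164,\\
 \Phi(1,\tfrac67)=\tfrac{\sqrt{43}}7\exp\Big(-\tfrac1{\sqrt3}\big(\tfrac\pi2+\arctan\tfrac4{\sqrt{27}}\big)\Big)<0.26 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:osc}
Let $\xi\in C^2([x_1,x_2])$ satisfy $\xi'>0$ and $\xi''+\gamma\xi'+\xi\le0$ on $(x_1,x_2)$.
If $\xi(x_1)=-z\le0$ and $\xi'(x_1)\le\psi$, then $\xi(x_2)\le\Phi(z,\psi)$.
\end{lemma}

\begin{proof}
By continuity we may assume $\psi>0$.
Since $\gamma\ge1$, the quantity $E=\xi'^2/2$, as a function of $\xi$, satisfies $dE/d\xi\le-\sqrt{2E}-\xi$.
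The corresponding function $E_*$ for $\xi_*$ satisfies this with equality.
The right-hand side is non-increasing in $E$, so $E\le E_*$ where both are defined.
Now $E_*$ vanishes at $\Phi(z,\psi)$, while $E>0$ on $(-z,\xi(x_2))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
By \eqref{eq:zero}, $P=-Y''$ satisfies $-P''+\nu P=\gamma YY'\ge0$ on $(0,x_0)$, and $P\ge0$ at both ends.
The maximum principle for this second-order equation gives the concavity.
If $\nu=0$ and $x_0=\infty$, then $Y<1$ and $Y'''<0$ on $(0,\infty)$. This contradicts $Y''(0)=Y''(\infty)=0$.

Let $x_0<\infty$. Integrating \eqref{id1} gives $F(M)=D_0>0$, so $M\ne0$.
If $M<0$, then $Z''\le0$ and $Z'''<0$ at $x_0$. Then $Z$ would have a later critical point with a value in $(-1,M)$, where $F$ is larger than $F(M)$.
This is impossible, so $M>0$. The same monotonicity gives $Z\le M$ on the tail.

Put $\psi=Y'(0)$. By concavity, $x_0>1/\psi$ and $|Z(x)|\ge1-\psi x$ on $[0,1/\psi]$.
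Using $\gamma\ge1$, and then Jensen's inequality for the probability density $3\psi(1-\psi\tau)^2$, we get
\[
 n(0)\ge\frac12\int_0^{1/\psi}e^{-\tau}(1-\psi\tau)^2\,d\tau\ge\frac{e^{-1/(4\psi)}}{6\psi}.
\]
At $x=0$, \eqref{eq:osc} reads $\gamma\psi+n(0)=1$. Hence $\psi+e^{-1/(4\psi)}/(6\psi)\le1$.
The left-hand side is increasing for $\psi\ge6/7$, and it exceeds $1$ at $\psi=6/7$ because $e^{-7/24}>0.74>36/49$.
Thus $\psi<6/7$. Lemma~\ref{lem:osc} for $Z$ on $[0,x_0]$ and \eqref{eq:Phi} give $M<0.26$.
On $[x_c,x_0]$ they give $M\le0.55\,Y'(x_c)$, which implies the first part of (P3).

Let $M_*=\max_{x\ge x_0}|Z|<1$, so that $n\le M_*^2/2$ on the tail.
Suppose that the minimum of $Z$ on the tail is negative, say $Z(x_2)=-M_-$, and let $x_1\ge x_0$ be the critical point preceding $x_2$.
On $(x_1,x_2)$, the function $\xi=-Z-M_*^2/2$ is increasing and satisfies $\xi''+\gamma\xi'+\xi\le0$.
At $x_1$ we have $\xi'=0$ and $\xi''\ge0$, hence $-M-M_*^2/2\le\xi(x_1)\le0$.
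By Lemma~\ref{lem:osc},
\[
 M_-\le\tfrac12M_*^2+0.164\big(M+\tfrac12M_*^2\big)=0.164M+0.582M_*^2<M_* .
\]
So $M_*=M$ and $M_-<0.082$, which proves (P1).
Property (P2) follows from $b=M+n(x_0)$.
Finally, $Y'''\ge0$ on $[x_c,x_0]$ by \eqref{eq:Y}, so $-Y''\ge b\ge M$ there.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
All integrals are over the tail. Let $H_j=\int y^jZF'(Z)=\gamma\int y^jZ^2(1+Z/2)$.
We multiply \eqref{id1}--\eqref{id3} by powers of $y$ and integrate by parts. This gives
\begin{align}
 &D_0=F(M),\qquad D_2=2\int yF(Z)+J_0,\qquad D_3=3\int y^2F(Z)+3J_1,\label{m1}\\
 &H_0=Mb+\tfrac\nu2M^2,\qquad H_1=\tfrac32J_0+\tfrac\nu2I_0,\qquad H_2=3J_1+\nu I_1-M^2,\label{m2}\\
 &\gamma\int YZ'^2=\tfrac12b^2,\qquad\gamma\int yYZ'^2+\nu J_0=\tfrac32F(M).\label{m3}
\end{align}
By (P1) and (P2), we have $b\le1.13M$ and $F(M)\le0.5434\gamma M^2$. On the tail we also have
\[
 Y\ge0.918,\qquad0.959\le1+\tfrac12Z\le1+\tfrac12M,\qquad2F(Z)\le1.015\,ZF'(Z).
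\]
Thus \eqref{m3} yields
\begin{equation}\label{eq:J}
 J_0\le0.7M^2/\gamma,\qquad J_1+\nu J_0/\gamma\le0.888M^2 .
\end{equation}
Since $Z'$ vanishes at both ends of the tail, $Z'^2\le\int|Z'Z''|\le\sqrt{J_0D_0}\le0.62M^2$.
Therefore $(Y'/Y)^2\le0.62\cdot0.26^2/0.918^2<1/20$.

Now let $\nu\le1/2$. The lower bound on $I_0$ follows from $Mb\le H_0\le\gamma(1+M/2)I_0$.
For the upper bounds we use $0.959\gamma I_j\le H_j$ and
\[
 1.13+\frac\nu2\le1.13\gamma,\qquad\frac{1.05}\gamma+0.59\nu\le1.16,\qquad\frac{5.97}\gamma+0.6\nu\le6 .
\]
By convexity in $\nu$, it suffices to check these three inequalities at $\nu=0$ and $\nu=1/2$.
From \eqref{m2} we get $H_0\le1.13\gamma M^2$, so $I_0\le1.18M^2$. Next,
\[
 H_1\le(1.05/\gamma+0.59\nu)M^2\le1.16M^2,
\]
so $\gamma I_1\le1.21M^2$.
The formula for $H_1$ also gives $\nu I_1\le3\nu J_0/\gamma+0.154M^2$.
With \eqref{eq:J} we conclude that $H_2\le(3\cdot0.888+0.154-1)M^2\le1.82M^2$, so $\gamma I_2\le1.9M^2$.
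Finally, by \eqref{m1},
\begin{align*}
 6J_0+D_2&\le7J_0+1.015H_1\le(5.97/\gamma+0.6\nu)M^2\le6M^2,\\
 6J_1+\tfrac13D_3&\le7J_1+0.5075H_2\le7.14M^2 .\qedhere
\end{align*}
\end{proof}

\end{document}
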